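\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ulim}{\lim\nolimits_{\UU}}

\begin{document}

\title{Concentration analysis without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

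\begin{abstract}
Abstract concentration analysis yields profile decompositions once a set of
dislocations is given and the imbedding is known to be cocompact relative to it.
We determine when such a set exists. A bounded operator from a Hilbert space into
$L^q$ or $L^qL^r$, $2<q,r<\infty$, is cocompact relative to some dislocation set
if and only if it is finitely strictly singular, or, equivalently, if it satisfies
a nontrivial estimate for orthonormal systems. No invariance is assumed: the
dislocations are constructed from the operator. Consequently, profile
decompositions exist for the non-endpoint Strichartz estimates of every dispersive
family in the sense of Keel and Tao, and for the endpoint Stein--Tomas inequality
of general measures. The proof rests on an inverse theorem in which the role of
bubbles is played by vectors that admit no dichotomy. We also show that the
symmetry group of an irreducible operator of this class is always a dislocation
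group.
\end{abstract}
\maketitle

\section{Introduction}

Existence proofs for nonlinear problems with critical growth have to extract a
nonzero limit from a sequence that is only known to be bounded. Weak compactness
does not suffice for this, because the imbedding behind the problem is not compact.
The usual remedy is to move the sequence by suitable isometries before passing to
the limit. Consider, for instance, the Strichartz inequality
\[
\|e^{it\Delta}u\|_{L^q(\R^{1+d})}\le C\|u\|_{L^2(\R^d)},\qquad q=2+\tfrac4d .
\]
It is invariant under the group $D$ generated by space-time translations,
dilations and Galilean boosts. If $g_k^{-1}u_k\wto0$ for every choice of
$g_k\in D$, then $e^{it\Delta}u_k\to0$ in $L^q$ (see \cite{MV,BV}). This property
is called \emph{cocompactness}. It implies that every bounded sequence has a
subsequence with a \emph{profile decomposition}, that is, a representation as a
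sum of decoupled terms $g_k^{(n)}w^{(n)}$ and a remainder whose image is small in
$L^q$.

This method grew out of the work of Lieb \cite{Lieb}, Lions \cite{Lions} and
Struwe \cite{Struwe}, and was extended to general bounded sequences in Sobolev
spaces by Solimini \cite{Sol} and G\'erard \cite{Gerard}. It has two parts. The
passage from cocompactness to a profile decomposition is functional-analytic. It
was carried out in Hilbert spaces by Schindler and Tintarev \cite{SchT} (see also
\cite{TF}), and in uniformly convex and uniformly smooth spaces by Solimini and
Tintarev \cite{ST}, whose paper is our starting point. There the isometries are
part of the data and are subject to a \emph{dislocation condition}, and
cocompactness is a hypothesis.

The other part consists in finding the isometries and proving cocompactness. It
is regarded as the hard-analytic part of the theory (see the survey
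\cite{survey}), and it has been done case by case: by wavelet expansions for
imbeddings of Sobolev type \cite{BCK}, and by refined or bilinear restriction
estimates for paraboloids, spheres and the saddle \cite{MV,BV,FLS,BOS}. Where a
non-compact group is missing, as on manifolds of bounded geometry \cite{SkT,SaT},
a substitute has been built from the geometry at hand.

This leaves a basic question: \emph{which operators are cocompact relative to some
set of dislocations?} We answer it for operators from a Hilbert space into $L^q$,
$2<q<\infty$, and into a wider class of function spaces. They are exactly the
\emph{finitely strictly singular} operators, those which are not uniformly bounded
below on subspaces of arbitrarily large dimension. This property has been studied
for Sobolev imbeddings as a measure of their non-compactness (see Bourgain and
Gromov \cite{BG} and the notes of Edmunds and Lang \cite{EL}). It follows from any
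estimate for orthonormal systems that improves on the triangle inequality. Such
estimates are available in great generality \cite{FLLS,FS,HT}, and they come from
$TT^*$ arguments that use no information about the shape of concentrating
functions. Our result therefore gives profile decompositions in situations where
neither symmetries nor refined inequalities are at hand.

\subsection*{Role of indecomposable vectors}
In the absence of a group one has to say intrinsically what a single bubble is.
We take as the definition a quantitative form of the absence of dichotomy in the
sense of Lions. A unit vector $e$ is \emph{indecomposable} for $T:H\to L^q$ if
\[
\|Tx\cdot Ty\|_{q/2}\ge c\,\|x\|^2\|y\|^2
\quad\text{whenever } e=x+y,\ x\perp y .
\]
We prove two facts about such vectors. First, if $Tu$ is not small, then it
overlaps substantially with the image of an indecomposable vector. This vector is
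the maximizer of a subcritical problem with a weight made from $Tu$, and the
displayed inequality is the second order condition at the maximum. Second, the
indecomposable vectors that overlap a given vector form a totally bounded set,
uniformly in the latter. Thus they are arranged as the orbit of a dislocation
group would be. We organize them into a metric space of bounded geometry and
attach an orthonormal basis of $H$ to each of its points. The changes of basis are
the dislocations.

We work in an ultrapower of $H$, as in Tao's nonstandard proof of the abstract
profile decomposition \cite{Tao}. The sparse sets of Section~\ref{sec:ind} are
close to the asymptotically free sets that Chevalier and Hrushovski \cite{CH}
study in model theory. The necessity part uses an extreme point argument that goes
back to Milman \cite{Milman}.

The result has two limitations. The domain is a Hilbert space, so we do not extend
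the Banach space theorems of \cite{ST}. Moreover, the dislocations form a set,
which need not be a group, and they are not given by a formula. Their explicit
description in a concrete problem remains a separate task.

The paper is organized as follows. Section~\ref{sec:res} contains the definitions
and the statements. Section~\ref{sec:ov} relates orthonormal estimates to overlaps,
and Section~\ref{sec:ind} studies indecomposable vectors. In Section~\ref{sec:D} we
construct the dislocation set. Section~\ref{sec:gen} treats necessity, symmetries
and variational problems, and Section~\ref{sec:ex} gives applications and
counterexamples. Two appendices collect standard facts on function spaces and
ultrapowers.

Our main results are:
\begin{itemize}
\item the characterization of cocompact operators, Theorem~\ref{thm:main}, and its
application to Strichartz and Stein--Tomas inequalities, Corollary~\ref{cor:ex};
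\item a general inverse theorem, Theorem~\ref{thm:inv}, and a canonical form of
the profile decomposition, Theorem~\ref{thm:cells};
\item the dislocation property of symmetry groups, Theorem~\ref{thm:sym}, and a
general global compactness theorem, Theorem~\ref{thm:PS}.
\end{itemize}

\section{Dislocations, cocompactness and statement of results}\label{sec:res}

Throughout, $H$ is a separable infinite-dimensional Hilbert space, real or
complex, $(\varphi_j)_{j\ge1}$ is an orthonormal basis of $H$, and $T:H\to Y$ is a
bounded linear operator into a Banach space.

\begin{defn}[Dislocation set]
A set $D\ni I$ of unitary operators on $H$ is a \emph{dislocation set} if for all
sequences $(g_k),(h_k)\subset D$
\begin{equation}\label{eq:disl}
\begin{gathered}
g_k^{-1}h_k\not\wto0\ \Longrightarrow\ \text{a subsequence of }(g_k^{-1}h_k)\\
\text{converges strongly to a unitary operator.}
\end{gathered}
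\end{equation}
\end{defn}

This is the notion of \cite{SchT,TF} in the case of unitary operators. For a group
it is the condition imposed in \cite[Theorem 2.6]{ST}.

\begin{defn}[Cocompactness]
A sequence $(u_k)\subset H$ is \emph{$D$-weakly null} if $g_k^{-1}u_k\wto0$ for
every $(g_k)\subset D$. The operator $T$ is \emph{cocompact relative to $D$} if
$\|Tu_k\|\to0$ for every such sequence.
\end{defn}

\begin{defn}[Profile decomposition]\label{def:pd}
A bounded sequence $(u_k)\subset H$ has a \emph{profile decomposition relative to
$D$} if there are at most countably many $w^{(n)}\in H$ and
$(g_k^{(n)})_k\subset D$, with $g_k^{(1)}=I$, such that along a subsequence
\begin{gather*}
(g_k^{(n)})^{-1}u_k\wto w^{(n)},\qquad
(g_k^{(n)})^{-1}g_k^{(n')}\wto0\quad(n\ne n'),\\
\sum_n\|w^{(n)}\|^2\le\lim_k\|u_k\|^2,\qquad
\lim_{J\to\infty}\lim_{k\to\infty}
\Big\|T\Big(u_k-\sum_{n\le J}g_k^{(n)}w^{(n)}\Big)\Big\|=0 .
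\end{gather*}
\end{defn}

\begin{defn}
The operator $T$ is \emph{finitely strictly singular} if its Bernstein numbers
\[
\beta_n(T)=\sup_{\dim E=n}\ \inf_{x\in E,\ \|x\|=1}\|Tx\|
\]
tend to zero.
\end{defn}

We call $Y$ \emph{admissible} if it is a Banach function space on a
$\sigma$-finite measure space $(\Omega,\mu)$ which is $a$-convex and $b$-concave
with constants one for some $2<a\le b<\infty$. This means that for all $y,z\in Y$
\begin{equation}\label{eq:adm}
\begin{aligned}
\|(|y|^a+|z|^a)^{1/a}\|^a&\le\|y\|^a+\|z\|^a,\\
\|(|y|^b+|z|^b)^{1/b}\|^b&\ge\|y\|^b+\|z\|^b .
\end{aligned}
\end{equation}
The main examples are $L^q$ and the mixed spaces $L^qL^r$ with $2<q,r<\infty$; for
the latter $a=\min(q,r)$ and $b=\max(q,r)$. For admissible $Y$ we define the
\emph{overlap} of $x,y\in H$ by
\[
[x,y]=\big\|\,|Tx|^{1/2}|Ty|^{1/2}\big\|_Y^2 .
\]
For $Y=L^q$ it equals $\|Tx\cdot Ty\|_{q/2}$.

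\begin{thm}\label{thm:main}
Let $Y$ be admissible. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is finitely strictly singular.
\item[(b)] $\big\|(\sum_{j=1}^n|Te_j|^2)^{1/2}\big\|_Y=o(\sqrt n)$ as
$n\to\infty$, uniformly over orthonormal systems $e_1,\dots,e_n$ in $H$.
\item[(c)] There is a dislocation set $D$ relative to which every bounded sequence
in $H$ has a profile decomposition.
\item[(d)] There is a dislocation set $D$ relative to which $T$ is cocompact.
\end{enumerate}
If they hold, one can take in \textup{(c)} and \textup{(d)} the same countable set
$D$, with the additional property
\begin{equation}\label{eq:local}
(g_k)\subset D,\quad g_k^{-1}v_k\wto0,\quad w\in H
\quad\Longrightarrow\quad[g_kw,v_k]\to0 .
\end{equation}
For $Y=L^q$ the decompositions can then be chosen so that
\begin{equation}\label{eq:BL}
\lim_k\|Tu_k\|_q^q=\sum_n\lim_k\|Tg_k^{(n)}w^{(n)}\|_q^q .
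\end{equation}
\end{thm}

Every bounded operator satisfies (b) with $O(\sqrt n)$, so (b) asks for an
arbitrarily small gain. Property \eqref{eq:local} takes the place of the
convergence almost everywhere which is needed for the Brezis--Lieb lemma. The
implication (d)$\Rightarrow$(a) holds for every Banach space $Y$, while its
converse fails for $Y=\ell^\infty$ (Example~\ref{ex:lines}).

\begin{cor}\label{cor:ex}
The following operators have all the properties listed in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] $T:H\to L^q(\R;L^r(X))$, $(Tu)(t)=U(t)u$. Here $X$ is a $\sigma$-finite
measure space, $U(t):H\to L^2(X)$ is any uniformly bounded, strongly continuous
family with
\[
\|U(t)U(s)^*\|_{L^1\to L^\infty}\le C|t-s|^{-\sigma},
\]
and $2<q,r<\infty$, $\frac1q+\frac\sigma r=\frac\sigma2$.
\item[(ii)] $T:L^2(\lambda)\to L^q(\R^d)$,
$Tf(x)=\int e^{ix\cdot\xi}f(\xi)\,d\lambda(\xi)$. Here $\lambda$ is any Borel
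probability measure on $\R^d$ with $\lambda(B(\xi,\rho))\le C\rho^\alpha$ for all
balls and $|\widehat\lambda(x)|\le C|x|^{-\beta}$, where $0<2\beta\le\alpha<d$,
and $q=2+2(d-\alpha)/\beta$.
\end{enumerate}
\end{cor}

\begin{defn}[Indecomposable vectors]
For $c>0$ let $E_c$ be the set of unit vectors $e\in H$ such that $\|Te\|^2\ge c$
and
\begin{equation}\label{eq:ind}
[x,y]\ge c\,\|x\|^2\|y\|^2\quad\text{whenever }e=x+y,\ x\perp y .
\end{equation}
\end{defn}

\begin{thm}\label{thm:inv}
Let $Y$ be admissible, let $T$ be finitely strictly singular with $\|T\|\le1$, and
set $\kappa=\frac{a-2}{a+2}$.
\begin{enumerate}
\item[(i)] If $\|u\|=1$ and $\tau=\|Tu\|>0$, there is $e\in E_{\kappa\tau^2}$ with
$[u,e]\ge\tau^{2a/(a-2)}$.
\item[(ii)] For all $c,\varepsilon>0$ there is $M$ such that, for every unit
vector $u$, the set $\{e\in E_c:[u,e]\ge\varepsilon\}$ is covered by $M$ balls of
radius $\varepsilon$.
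\end{enumerate}
\end{thm}

Call $T$ \emph{irreducible} if $H$ is not an orthogonal sum of two nonzero
subspaces whose images have disjoint supports. A \emph{symmetry} of $T$ is a
unitary operator $g$ with $[gx,gy]=[x,y]$ for all $x,y$. This is the case if
$Tg=g'T$ with an isometry $g'$ of $Y$ given by a weighted change of variables.

\begin{thm}\label{thm:sym}
Let $Y$ be admissible and let $T$ be irreducible and finitely strictly singular.
Then every group $G$ of symmetries of $T$ is a dislocation set. The operator $T$
is cocompact relative to $G$ if and only if, for every $c>0$ and every sequence
$(e_k)\subset E_c$, there are $g_k\in G$ such that $(g_k^{-1}e_k)$ has a
convergent subsequence.
\end{thm}

\section{Overlaps and orthonormal systems}\label{sec:ov}

In Sections \ref{sec:ov}--\ref{sec:D} the space $Y$ is admissible and, without
loss of generality, $\|T\|\le1$. Let $\VV$ be the set of weights from
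\eqref{eq:A2}. For $V\in\VV$ define a contraction $A_V$ on $H$ by
\[
\ip{A_Vx}{y}=\int_\Omega V\,Tx\,\overline{Ty}\,d\mu .
\]
By \eqref{eq:A1} and \eqref{eq:A2},
\begin{equation}\label{eq:dual}
[x,y]=\max_{V\in\VV}|\ip{A_Vx}{y}|\le\|Tx\|\,\|Ty\| .
\end{equation}
In particular, the overlap is a continuous seminorm in each variable.

Let $\HH\supset H$ be the ultrapower of $H$ (Appendix~\ref{app:U}). For
$x=(x_k)$ and $y=(y_k)$ in $\HH$ we set $[x,y]=\ulim[x_k,y_k]$ and
$\|Tx\|=\ulim\|Tx_k\|$. Let $\cA$ be the set of operators
$(x_k)\mapsto(A_{V_k}x_k)$ on $\HH$ with $V_k\in\VV$. Then \eqref{eq:dual} holds in
$\HH$, with the maximum taken over $\cA$.

\begin{lem}\label{lem:disj}
If $x,y\in\HH$ and $[x,y]=0$, then $\|T(x+y)\|^a\le\|Tx\|^a+\|Ty\|^a$. For $Y=L^q$
one has $\|T(x+y)\|^q=\|Tx\|^q+\|Ty\|^q$.
\end{lem}
\begin{proof}
Restrict $Tx_k$ to the set $\{|Tx_k|>|Ty_k|\}$ and $Ty_k$ to its complement. The
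new functions have disjoint supports, and each differs from the old one by at most
$|Tx_k|^{1/2}|Ty_k|^{1/2}$. It remains to use \eqref{eq:adm}.
\end{proof}

\begin{prop}\label{prop:ab}
For orthonormal $e_1,\dots,e_n$ one has
\[
\Big\|\Big(\sum_{j\le n}|Te_j|^2\Big)^{1/2}\Big\|^2\le\sum_{j\le n}\beta_j(T)^2 .
\]
In particular, \textup{(a)} implies \textup{(b)}.
\end{prop}
\begin{proof}
For some $0\le V\in\VV$ the left side equals $\sum_j\ip{A_Ve_j}{e_j}$. This is the
sum of the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of the compression of $A_V$
to the span of the $e_j$. On the span of the first $j$ eigenvectors we have
$\|Tx\|^2\ge\ip{A_Vx}{x}\ge\lambda_j\|x\|^2$. Hence $\lambda_j\le\beta_j(T)^2$.
\end{proof}

\emph{From here to the end of Section~\ref{sec:D} we assume} (b). Its first
consequence is an analog of Bessel's inequality for overlaps.

\begin{lem}\label{lem:bessel}
For every $\varepsilon>0$ there is $M$ such that, whenever $x\in H$ and
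$\|x\|\le1$, an orthonormal system contains at most $M$ vectors $y$ with
$[x,y]\ge\varepsilon$.
\end{lem}
\begin{proof}
Let $y_1,\dots,y_n$ be such vectors. Put $F=|Tx|$, $G_j=|Ty_j|$ and
$m_j=\min(F,G_j)$. Since $FG_j\le m_j(F+G_j)$, inequality \eqref{eq:A1} gives
$\|m_j\|\ge\varepsilon/2$. Since $(F-m_j)^b+m_j^b\le F^b$, the concavity in
\eqref{eq:adm} gives $\|F-m_j\|^b+\|m_j\|^b\le\|F\|^b$. Let $\psi$ be a positive
functional of norm one with $\psi(F)=\|F\|$. As $\|F\|\le1$,
\[
\psi(G_j)\ge\psi(m_j)\ge\|F\|-\|F-m_j\|
\ge\frac{\|F\|^b-\|F-m_j\|^b}{b}\ge\frac{(\varepsilon/2)^b}{b}.
\]
On the other hand, $\sum_j\psi(G_j)\le\sqrt n\,\|(\sum_jG_j^2)^{1/2}\|=o(n)$ by
(b). This bounds $n$.
\end{proof}

\begin{lem}\label{lem:K}
Let $x\in\HH$.
\begin{enumerate}
\item[(i)] If $y^j\wto0$ in $\HH$, then $[x,y^j]\to0$.
\item[(ii)] The set $\cA x$ is relatively compact in $\HH$.
\end{enumerate}
\end{lem}
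\begin{proof}
(i) Suppose that $\|x\|,\|y^j\|\le1$ and $[x,y^j]\ge2\varepsilon$ for all $j$.
After passing to a subsequence, the projection of each $y^j$ onto the span of its
predecessors has norm less than $\varepsilon$. Subtracting these projections and
normalizing, we get an infinite orthonormal system $(z^j)$ with
$[x,z^j]>\varepsilon$. Represent $z^1,\dots,z^{M+1}$ by orthonormal systems in $H$.
For a suitable index $k$ they contradict Lemma~\ref{lem:bessel}.

(ii) Let $A^j\in\cA$ and $A^jx\wto w$. Then $y^j=A^jx-w$ satisfies
$\|y^j\|^2\le[x,y^j]+|\ip{w}{y^j}|\to0$.
\end{proof}

\section{Indecomposable vectors}\label{sec:ind}

\subsection{Existence}
As in Yamabe's approach to critical problems, we lower the exponent in order to
gain compactness. The weight that makes this possible is supplied by $u$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:inv}(i)]
Let $F=|Tu|/\tau$ and choose $W$ for $F$ as in \eqref{eq:A3}. Put
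\[
s=\frac{a+2}2,\qquad\theta=\frac{a-2}2,\qquad d\nu=WF^\theta d\mu,\qquad
\Phi(f)=\int|Tf|^s\,d\nu .
\]
Note that $s+\theta=a$, $s-\theta=2$ and $1-2/s=\kappa$. We have $\Phi(u)=\tau^s$.
H\"older's inequality for the measure $W\,d\mu$, together with \eqref{eq:A3},
gives
\begin{gather}
\int|y|^s\,d\nu\le\|y\|_Y^s\qquad(y\in Y),\label{eq:nu1}\\
\Phi(f)=\int(F|Tf|)^\theta|Tf|^2\,W\,d\mu
\le\big([u,f]/\tau\big)^\theta\|f\|^2 .\label{eq:nu2}
\end{gather}
By \eqref{eq:nu2} and Lemma~\ref{lem:K}(i), $T$ is compact as an operator into
$L^s(\nu)$. Hence $\Phi$ attains its maximum $\Lambda\ge\tau^s$ over the unit ball
at a unit vector $e$. From \eqref{eq:nu1} we get $\|Te\|\ge\tau$, and from
\eqref{eq:nu2} we get $[u,e]\ge\tau^{1+s/\theta}=\tau^{2a/(a-2)}$.

It remains to prove \eqref{eq:ind}. Let
$B(x,y)=\int|Te|^{s-2}\,Tx\,\overline{Ty}\,d\nu$. For $f\perp e$ and real
$\varepsilon$ we have
$\Phi(e+\varepsilon f)\le\Lambda(1+\varepsilon^2\|f\|^2)^{s/2}$. Since $s>2$, the
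left side is twice differentiable in $\varepsilon$. The first order terms give
$\operatorname{Re}B(e,f)=0$ for all $f\perp e$, hence $B(e,f)=0$. The second order
terms give
\[
B(f,f)+(s-2)\int_{\{Te\ne0\}}|Te|^{s-4}
\big(\operatorname{Re}\overline{Te}\,Tf\big)^2d\nu\le\Lambda\|f\|^2 .
\]
In the real case the left side is $(s-1)B(f,f)$. In the complex case its average
over $f$ and $if$ is $\frac s2B(f,f)$. In both cases
$B(f,f)\le\frac2s\Lambda\|f\|^2$.

Now let $e=x+y$ with $x\perp y$, and put $t=\|x\|^2$. Then $x=te+f$ and
$y=(1-t)e-f$, where $f\perp e$ and $\|f\|^2=t(1-t)=\|x\|^2\|y\|^2$. Therefore
\[
B(x,y)=t(1-t)\Lambda-B(f,f)\ge\kappa\Lambda\|x\|^2\|y\|^2 .
\]
By H\"older's inequality and \eqref{eq:nu1}, $|B(x,y)|\le\Lambda^{1-2/s}[x,y]$.
Since $\Lambda^{2/s}\ge\tau^2$, we obtain \eqref{eq:ind} with $c=\kappa\tau^2$.
\end{proof}

\subsection{Local compactness}

\begin{defn}
A bounded set $S\subset H$ is \emph{sparse} if every sequence in
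$S_\UU\subset\HH$ that is not weakly null has a norm convergent subsequence.
\end{defn}

Inequality \eqref{eq:ind} remains true for $e\in(E_c)_\UU$ and $x,y\in\HH$.
Indeed, if $x\ne0$, then $x=\ip{e}{\phi}\phi$ with $\phi=x/\|x\|$. Represent $\phi$
by unit vectors $\phi_k$ and apply \eqref{eq:ind} with
$x_k=\ip{e_k}{\phi_k}\phi_k$.

\begin{lem}\label{lem:sparse}
The sets $E_c$ and $S_c=\{A_Ve:V\in\VV,\ e\in E_c\}$ are sparse.
\end{lem}
\begin{proof}
Let $e^j\in(E_c)_\UU$ and $e^j\wto x\ne0$. Put $\phi=x/\|x\|$,
$x^j=\ip{e^j}{\phi}\phi$ and $y^j=e^j-x^j$. Then $x^j\to x$ and $y^j\wto0$. By
\eqref{eq:ind} and Lemma~\ref{lem:K}(i),
\[
c\,\|x^j\|^2\|y^j\|^2\le[x^j,y^j]\le[\phi,y^j]\to0 .
\]
Thus $e^j\to x$, and $E_c$ is sparse.

A sequence in $(S_c)_\UU$ has the form $A^je^j$ with $A^j\in\cA$ and
$e^j\in(E_c)_\UU$. If it is not weakly null, then
$[e^j,z]\ge|\ip{A^je^j}{z}|\ge\eta>0$ along a subsequence, for some $z\in\HH$. By
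Lemma~\ref{lem:K}(i) this subsequence of $(e^j)$ is not weakly null, so we may
assume that $e^j\to e$. Now apply Lemma~\ref{lem:K}(ii) to $e$.
\end{proof}

Write $\Gamma(x,y)=|\ip{x}{y}|+[x,y]$.

\begin{lem}\label{lem:count}
Let $S$ be sparse and $\varepsilon,\eta>0$. There is $M$ such that, for all $u\in H$
with $\|u\|\le1$, every $\eta$-separated subset of
$\{s\in S:\Gamma(u,s)\ge\varepsilon\}$ has at most $M$ points. With
$|\ip{u}{s}|$ in place of $\Gamma(u,s)$ this holds without any assumption on $T$
or $Y$.
\end{lem}
\begin{proof}
Otherwise there are $u_k$ in the unit ball and $\eta$-separated points
$s_k^1,\dots,s_k^k\in S$ with $\Gamma(u_k,s_k^j)\ge\varepsilon$. The vectors
$s^j=(s_k^j)_{k\ge j}\in S_\UU$ are $\eta$-separated, and
$\Gamma(u,s^j)\ge\varepsilon$ for $u=(u_k)$. By Lemma~\ref{lem:K}(i) the sequence
$(s^j)$ is not weakly null, and it has no convergent subsequence. This is a
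contradiction. For the inner product alone, Lemma~\ref{lem:K} is not needed.
\end{proof}

Theorem~\ref{thm:inv}(ii) follows from the last two lemmas.

\subsection{The canonical decomposition}
Call a closed subspace $\mathcal M\subset\HH$ \emph{split} if $[x,y]=0$ for all
$x\in\mathcal M$ and $y\in\mathcal M^\perp$. Then $\mathcal M^\perp$ is split as
well. By \eqref{eq:dual}, the split subspaces are the closed subspaces invariant
under $\cA$, so intersections of split subspaces are split. An example is
$\cN=\{x\in\HH:\|Tx\|=0\}$. A \emph{cell} is a minimal nonzero split subspace that
is not contained in $\cN$.

\begin{thm}\label{thm:cells}
The space $\HH$ is the orthogonal sum of $\cN$ and all the cells. Every element of
$(E_c)_\UU$ lies in a cell. Given a cell and a split subspace, the former is
contained in the latter or orthogonal to it.
\end{thm}
\begin{proof}
For $e\in(E_c)_\UU$ let $C(e)$ be the smallest split subspace containing $e$. If
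$\mathcal M$ is split, then \eqref{eq:ind} shows that $e\in\mathcal M$ or
$e\in\mathcal M^\perp$. Hence $C(e)\subset\mathcal M$ or $C(e)\perp\mathcal M$. It
follows that $C(e)$ is minimal, that it is orthogonal to $\cN$ (because
$\|Te\|^2\ge c$), and that two such spaces are equal or orthogonal.

If $x$ is orthogonal to all the spaces $C(e)$, then $[x,e]=0$ for all $c$ and all
$e\in(E_c)_\UU$. By Theorem~\ref{thm:inv}(i), applied to the vectors
$x_k/\|x_k\|$, this forces $x\in\cN$. In particular, a cell cannot be orthogonal to
all $C(e)$. So it contains one of them and, being minimal, coincides with it.
\end{proof}

Thus every bounded sequence is, in a unique way, a sum of at most countably many
components lying in different cells and of a remainder in $\cN$. This is a profile
decomposition which depends only on $T$ and on the ultrafilter. We now provide it
with dislocations.

\section{Construction of the dislocation set}\label{sec:D}

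A sequence $g=(g_k)$ of unitary operators defines an isometry $g:H\to\HH$,
$gw=(g_kw)$. We call its range $gH$ a \emph{frame}.

\begin{lem}\label{lem:crit}
Let $D\ni I$ be a set of unitary operators. If any two frames defined by sequences
in $D$ are equal or orthogonal, then $D$ is a dislocation set.
\end{lem}
\begin{proof}
Let $g_k^{-1}h_k\not\wto0$. After passing to a subsequence,
$|\ip{h_kx}{g_ky}|\ge\eta>0$ for some $x,y\in H$ and all $k$. Then $gH=hH$, so
$U=g^{-1}h$ is a unitary operator on $H$, and
$\ulim\|g_k^{-1}h_k\varphi_j-U\varphi_j\|=0$ for every $j$. By property (U) of
Appendix~\ref{app:U}, a subsequence converges strongly to $U$.
\end{proof}

\begin{lem}\label{lem:dict}
There is a sequence $(s_m)_{m\ge1}$ in the unit ball of $H$ such that for every
$\varepsilon>0$
\begin{gather}
\sup_{\|u\|\le1}\#\{m:\Gamma(u,s_m)\ge\varepsilon\}<\infty,\label{eq:D1}\\
\inf\Big\{\sup_m|\ip{u}{s_m}|:\ \|u\|\le1,\ \|Tu\|\ge\varepsilon\Big\}>0 .
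\label{eq:D2}
\end{gather}
\end{lem}
\begin{proof}
For $n\ge1$ let $\tau_n=2^{-n}$ and $\delta_n=\tau_n^{2a/(a-2)}$, and let $S^n$ be a
maximal $\frac{\delta_n}2$-separated subset of $S_{\kappa\tau_n^2}$. It is at most
countable. List the vectors $\tau_ns$, $n\ge1$, $s\in S^n$, in one sequence,
completing it with zeros if necessary. As $\Gamma(u,\tau_ns)\le2\tau_n$, only
finitely many $n$ contribute to \eqref{eq:D1}, and Lemmas \ref{lem:sparse} and
\ref{lem:count} apply to each of them.

Let $\|u\|\le1$ and $\|Tu\|\ge\tau_n$, so that $\|u\|\ge\tau_n$. Put $u'=u/\|u\|$.
By Theorem~\ref{thm:inv}(i) and \eqref{eq:dual} there are $e\in E_{\kappa\tau_n^2}$
and $V\in\VV$ with $|\ip{A_Ve}{u'}|\ge\delta_n$. Hence
$|\ip{u'}{s}|\ge\delta_n/2$ for some $s\in S^n$, and
$|\ip{u}{\tau_ns}|\ge\tau_n^2\delta_n/2$.
\end{proof}

We use these vectors to put a metric on the index set $\N=\{1,2,\dots\}$. By
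Bessel's inequality and Lemma~\ref{lem:bessel}, the basis $(\varphi_m)$ also
satisfies \eqref{eq:D1}. Set $Z_m=\{s_m,\varphi_m\}$ and
\[
\gamma(m,m')=\max\{\Gamma(x,y):x\in Z_m,\ y\in Z_{m'}\}\le2 .
\]
Join $m\ne m'$ by an edge of length $1$ if $|m-m'|=1$, and of length
$2/\gamma(m,m')\in[1,\infty]$ otherwise. Let $\rho$ be the resulting path metric.
Then
\begin{equation}\label{eq:rho}
\rho(m,m')\le|m-m'|,\qquad\gamma(m,m')\le\frac2{\rho(m,m')}\quad(m\ne m').
\end{equation}
A path of length at most $R$ has at most $R$ edges, each of length at most $R$. By
\eqref{eq:D1}, the number of such edges at a vertex is bounded uniformly in the
vertex. Therefore
\[
N(R)=\sup_m\#\{m':\rho(m,m')\le R\}<\infty\quad\text{for all }R .
\]
Put $\omega_R=2^{-R}/N(R)$ and define positive operators $K_m$ on $H$ by
\begin{equation}\label{eq:Km}
\ip{K_mx}{x}=\sum_{R=1}^\infty\omega_R\sum_{\rho(m,m')\le R}
\big(|\ip{x}{s_{m'}}|^2+|\ip{x}{\varphi_{m'}}|^2\big).
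\end{equation}
Each $K_m$ is injective and has trace at most $2$. Let
$\lambda_1(m)\ge\lambda_2(m)\ge\dots$ be its eigenvalues, and let $U_m$ be a unitary
operator that maps each $\varphi_j$ to an eigenvector with eigenvalue
$\lambda_j(m)$. By \eqref{eq:rho}, $\ip{K_mx}{x}\ge\omega_j\|x\|^2$ on the span of
$\varphi_m,\dots,\varphi_{m+j-1}$. Thus, uniformly in $m$,
\begin{equation}\label{eq:eig}
\omega_j\le\lambda_j(m)\le2/j .
\end{equation}
We define
\[
D=\{U_mU_1^{-1}:m\in\N\}.
\]

For a sequence $\mathbf m=(m_k)\subset\N$, let $\HH_{\mathbf m}$ be the closed span
of all $(z_k)\in\HH$ such that $z_k\in Z_{m_k'}$ for some sequence $(m_k')$ with
$\ulim\rho(m_k,m_k')<\infty$.

\begin{lem}\label{lem:range}
The frame defined by $g_k=U_{m_k}U_1^{-1}$ is $\HH_{\mathbf m}$.
\end{lem}
\begin{proof}
The frame is the closed span of the vectors $\psi^j=(U_{m_k}\varphi_j)_k$. For
$x\in\HH$ we compute $Q(x)=\ulim\ip{K_{m_k}x_k}{x_k}$ in two ways. By the upper
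bound in \eqref{eq:eig}, the eigenvector expansion converges uniformly in $k$, so
\[
Q(x)=\sum_j\big(\ulim\lambda_j(m_k)\big)\,|\ip{x}{\psi^j}|^2 .
\]
By the lower bound, $Q(x)=0$ if and only if $x$ is orthogonal to the frame.

The series over $R$ in \eqref{eq:Km} also converges uniformly. Hence $Q(x)=0$ if and
only if, for each $R$, the inner sum tends to zero along $\UU$. That sum has at most
$N(R)$ terms, so this happens if and only if its largest term tends to zero. Thus
$Q(x)=0$ if and only if $x\perp\HH_{\mathbf m}$. The two closed subspaces have the
same orthogonal complement.
\end{proof}

\begin{lem}\label{lem:frames}
Any two spaces $\HH_{\mathbf m}$ are equal or orthogonal. A vector orthogonal to all
of them belongs to $\cN$. Each of them is split.
\end{lem}
\begin{proof}
If $\ulim\rho(m_k,m_k')<\infty$, then $\HH_{\mathbf m}=\HH_{\mathbf m'}$ by the
triangle inequality. Otherwise \eqref{eq:rho} gives $\Gamma(x,y)=0$ for all
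generators $x$ of $\HH_{\mathbf m}$ and $y$ of $\HH_{\mathbf m'}$, and therefore for
all vectors of these spaces.

If $x$ is orthogonal to all $\HH_{\mathbf m}$, then
$\ulim\sup_m|\ip{x_k}{s_m}|=0$, and $x\in\cN$ by \eqref{eq:D2}. Finally, a vector
orthogonal to $\HH_{\mathbf m}$ is a convergent sum of vectors from the other spaces
$\HH_{\mathbf m'}$ and of a vector from $\cN$. None of these overlaps with
$\HH_{\mathbf m}$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c) in Theorem~\ref{thm:main}, with
\eqref{eq:local} and \eqref{eq:BL}]
By Lemmas \ref{lem:crit}, \ref{lem:range} and \ref{lem:frames}, $D$ is a countable
dislocation set. If $g_k^{-1}v_k\wto0$, then $v=(v_k)$ is orthogonal to the split
space $gH$, so $\ulim[g_kw,v_k]=0$. The same applies to every subsequence, and
\eqref{eq:local} follows.

Let $u=(u_k)$ be bounded. It has nonzero components in at most countably many
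frames. Listing the frame $H$, given by $g_k=I$, first, we get an orthogonal
expansion
\begin{equation}\label{eq:exp}
u=\sum_ng^{(n)}w^{(n)}+r,
\end{equation}
where the frames $g^{(n)}H$ are mutually orthogonal and $r\in\cN$ is orthogonal to
all frames. Hence $\sum_n\|w^{(n)}\|^2\le\|u\|^2$, and for all $i,j,J$ and $n\ne n'$
\begin{gather*}
\ip{u}{g^{(n)}\varphi_j}=\ip{w^{(n)}}{\varphi_j},\qquad
\ip{g^{(n')}\varphi_i}{g^{(n)}\varphi_j}=0,\\
\Big\|T\Big(u-\sum_{n\le J}g^{(n)}w^{(n)}\Big)\Big\|^2
\le\sum_{n>J}\|w^{(n)}\|^2 .
\end{gather*}
For $Y=L^q$, Lemma~\ref{lem:disj} and the last estimate also give
$\|Tu\|^q=\sum_n\|Tg^{(n)}w^{(n)}\|^q$. These relations involve countably many limits
along $\UU$. By property (U), all of them are ordinary limits along one
subsequence. This gives Definition~\ref{def:pd} and \eqref{eq:BL}.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:cells} and Lemma~\ref{lem:frames}, every cell lies in a single
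frame. In particular, cells are separable. The set $D$ is not unique, but up to
elements of $\cN$ each term in \eqref{eq:exp} is a sum of canonical components
of~$u$.
\end{rem}

\section{Necessity, symmetries and global compactness}\label{sec:gen}

In the next two statements $Y$ is an arbitrary Banach space.

\begin{lem}\label{lem:milman}
Let $S$ be a subset of the unit ball of $H$ and let $\varepsilon,\delta>0$. Suppose
that $\sup_{s\in S}|\ip{u}{s}|\ge\delta$ for every unit vector $u$ with
$\|Tu\|\ge\varepsilon$, and that no unit vector $u$ satisfies
$|\ip{u}{s}|\ge\delta/2$ for more than $M$ elements $s\in S$. Then
$\beta_{M+1}(T)\le\varepsilon$.
\end{lem}
\begin{proof}
Suppose that $\|Tx\|\ge\varepsilon\|x\|$ on a subspace $E$ of dimension $M+1$. Then
$|x|_*=\sup_{s\in S}|\ip{x}{s}|\ge\delta\|x\|$ is a norm on $E$. Let $x$ be an
extreme point of its unit ball. As $\|x\|\le1/\delta$, at most $M$ elements of $S$
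satisfy $|\ip{x}{s}|\ge\frac12$. Choose $y\in E$ orthogonal to them with
$\|y\|=\frac12$. Then $|x\pm y|_*\le1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:nec}
Let $T$ be cocompact relative to a dislocation set $D$. For every $\varepsilon>0$
there are $\delta>0$ and a $\delta$-separated sparse set $S$ of unit vectors such
that each unit vector $u$ with $\|Tu\|\ge\varepsilon$ satisfies
$|\ip{u}{s}|\ge\delta$ for some $s\in S$. Consequently, $T$ is finitely strictly
singular.
\end{prop}
\begin{proof}
Let $\Sigma_n=\{g\varphi_j:g\in D,\ j\le n\}$. For some $n$, every unit vector $u$
with $\|Tu\|\ge\varepsilon$ satisfies $|\ip{u}{s}|\ge1/n$ for some $s\in\Sigma_n$.
Indeed, counterexamples $u_n$ for all $n$ would form a $D$-weakly null sequence.

We claim that $\Sigma_n$ is sparse. By \eqref{eq:disl}, for every $\theta>0$ the set
\[
P_\theta=\{g^{-1}s:\ g\in D,\ s\in\Sigma_n,\
|\ip{s}{g\varphi_i}|>\theta\text{ for some }i\le n\}
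\]
is relatively compact in $H$. Let $s^j\in(\Sigma_n)_\UU$ converge weakly to a nonzero
vector. This vector lies in the closed span of the $s^j$, so there are $j_0$ and
$\theta>0$ with $|\ip{s^j}{s^{j_0}}|>\theta$ for all large $j$. Write
$s^{j_0}=(g_k\varphi_i)_k$. For each large $j$ the vectors $g_k^{-1}s_k^j$ lie in
$P_\theta$ for a set of indices $k$ belonging to $\UU$. So they converge in norm along
$\UU$ to some $p^j\in\overline{P_\theta}$. Thus $s^j=gp^j$, and $(s^j)$ has a
convergent subsequence.

Take $\delta=1/(2n)$ and let $S$ be a maximal $\delta$-separated subset of
$\Sigma_n$. The last assertion follows from Lemmas \ref{lem:count} and
\ref{lem:milman}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We have proved (a)$\Rightarrow$(b)$\Rightarrow$(c) and (d)$\Rightarrow$(a). If (c)
holds and $(u_k)$ is $D$-weakly null, then all profiles of any subsequence vanish.
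So every subsequence has a further one along which $Tu_k\to0$. This is (d), with the
same $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We may assume that $\|T\|=1$. By Lemma~\ref{lem:K}(ii), for $x\in H$ the set
$\{A_Vx:V\in\VV\}$ is relatively compact in $H$. Hence $\cA H\subset H$, that is,
$H$ is split. By irreducibility it is a cell. A sequence $(g_k)\subset G$ induces a
unitary operator on $\HH$ which preserves overlaps, so every frame $gH$ is a cell.
By Theorem~\ref{thm:cells} and Lemma~\ref{lem:crit}, $G$ is a dislocation set.

Let $T$ be cocompact relative to $G$ and let $e=(e_k)\in(E_c)_\UU$. If $e$ were
orthogonal to all frames $gH$, we would have
$\ulim\sup_{h\in G}|\ip{e_k}{h\varphi_j}|=0$ for every $j$. A subsequence of $(e_k)$
would then be $G$-weakly null, although $\|Te_k\|^2\ge c$. Therefore the cell
containing $e$ is a frame $gH$, and $(g_k^{-1}e_k)$ converges in norm along $\UU$.

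Conversely, assume the condition on the sets $E_c$, and let $(u_k)$ be a $G$-weakly
null sequence of unit vectors with $\|Tu_k\|\ge\tau>0$. By Theorem~\ref{thm:inv}(i)
there are $e_k\in E_{\kappa\tau^2}$ with $\inf_k[u_k,e_k]>0$. Along a subsequence
$g_k^{-1}e_k\to e$ with $g_k\in G$. Then $[u_k,e_k]=[g_k^{-1}u_k,e]+o(1)\to0$ by
Lemma~\ref{lem:K}(i), a contradiction.
\end{proof}

The proof shows that, when $T$ is irreducible and cocompact relative to a group of
symmetries, the cells are exactly the frames of that group. In this case
Theorem~\ref{thm:cells} is the classical profile decomposition.

The second part of the next result is an analog of Struwe's theorem \cite{Struwe}.

\begin{thm}\label{thm:PS}
Let $Y$ be admissible, let $T\ne0$ be finitely strictly singular, and let $D$ be the
set constructed in Section~\ref{sec:D}.
\begin{enumerate}
\item[(i)] If $\|u_k\|=1$ and $\|Tu_k\|\to\|T\|$, there are $g_k\in D$ such that
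$(g_k^{-1}u_k)$ has a convergent subsequence.
\item[(ii)] Let $Y=L^q$ and $\mathcal I(u)=\frac12\|u\|^2-\frac1q\|Tu\|_q^q$. Suppose
that $\mathcal I(u_k)\to\ell$ and $\mathcal I'(u_k)\to0$. Then there are $N\ge0$ and
decoupled sequences $(g_k^{(n)})\subset D$, $n\le N$, such that along a subsequence
\[
\Big\|u_k-\sum_{n=1}^Ng_k^{(n)}w^{(n)}\Big\|\to0,\qquad
\ell=\sum_{n=1}^N\mathcal I_n(w^{(n)}).
\]
Here $\mathcal I_n(w)=\lim_k\mathcal I(g_k^{(n)}w)$ exists for all $w\in H$, and
$w^{(n)}$ is a nonzero critical point of $\mathcal I_n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\|T\|=1$. Since $u=(u_k)\notin\cN$, it has a nonzero component $x=gw$ in
some frame. For $y=u-x$, Lemma~\ref{lem:disj} gives $1\le\|x\|^a+\|y\|^a$, while
$\|x\|^2+\|y\|^2=1$. As $a>2$, we get $y=0$.

(ii) The sequence is bounded, because
$(\frac12-\frac1q)\|u_k\|^2=\mathcal I(u_k)-\frac1q\mathcal I'(u_k)u_k$. Extend
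$\mathcal I$ to $\HH$ by the same formula. Since $\mathcal I''$ is bounded on bounded
subsets of $H$, we have $|\mathcal I(u+v)-\mathcal I(u)|\le C\|v\|^2$ for all
$v\in\HH$ with $\|v\|\le1$. By Lemma~\ref{lem:disj}, $\mathcal I$ is additive on
$\mathcal M\oplus\mathcal M^\perp$ for each split $\mathcal M$. Hence the component
$x$ of $u$ in $\mathcal M$ is a critical point of $\mathcal I|_{\mathcal M}$, and in
particular $\|x\|^2=\|Tx\|^q\le\|T\|^q\|x\|^q$.

Apply this to the frames and to the orthogonal complement of their sum. We find that
in \eqref{eq:exp} $r=0$ and the nonzero terms have norms bounded away from zero. So
there are finitely many of them. It remains to apply property (U), including the
limits $\mathcal I_n(w)$ for $w$ in a countable dense subset of $H$.
\end{proof}

\section{Strichartz and Stein--Tomas inequalities; counterexamples}\label{sec:ex}

To prove Corollary~\ref{cor:ex} it suffices to verify (b). In case (i) with
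$\sigma>\frac12$, and in case (ii) for hypersurfaces of nonvanishing curvature, much
sharper estimates are due to Hadama and Toyoshima \cite{HT} and to Frank and Sabin
\cite{FS}, respectively. Since any gain is enough for us, we can give short proofs.
They use the Schatten classes $\Sch^p$, as in \cite{FS}, and a splitting into near and
far parts, as in \cite{HT}.

We need the following observation. Let $B$ be a bounded operator between Hilbert
spaces with $BB^*=K_1+K_2$, and let $e_1,\dots,e_n$ be orthonormal. If $P$ is the
projection onto the span of the vectors $Be_j$, then
\begin{equation}\label{eq:split}
\sum_{j\le n}\|Be_j\|^2\le\operatorname{tr}(PBB^*P)
\le n\|K_1\|+n^{1-1/p}\|K_2\|_{\Sch^p}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:ex}(i)]
The operator is bounded by \cite{KT}. Let $\frac1Q=\frac12-\frac1q$ and
$\frac1R=\frac12-\frac1r$. By duality we must show that
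$\sum_{j\le n}\|wTe_j\|_2^2=o(n)$, uniformly over $w\ge0$ in the unit ball of
$L^Q(\R;L^R(X))$.

The operator $(wT)(wT)^*$ on $L^2(\R;L^2(X))$ has the operator-valued kernel
$k(t,s)=w(t)U(t)U(s)^*w(s)$. The bilinear map
$(w_1,w_2)\mapsto w_1U(t)U(s)^*w_2$ sends $L^\infty\times L^\infty$ to bounded
operators with norm at most $C$, and $L^2\times L^2$ to $\Sch^2$ with norm at most
$C|t-s|^{-\sigma}$. By interpolation,
\[
\|k(t,s)\|_{\Sch^R}\le C\,\frac{\|w(t)\|_R\|w(s)\|_R}{|t-s|^{2/q}}
=C\,\frac{y(t,s)^{\vartheta}}{|t-s|}.
\]
Here $\vartheta=1-\frac2q\in(0,1)$, $f(t)=\|w(t)\|_R^Q$, so that $\int f\le1$, and
$y(t,s)=|t-s|\sqrt{f(t)f(s)}$.

Let $K_1$ and $K_2$ be the operators whose kernels are the restrictions of $k$ to
$\{y\le\delta\}$ and $\{y>\delta\}$. On the first set
\[
\|k(t,s)\|\le C\delta^{\vartheta/2}
f(t)^{\vartheta/4}\,|t-s|^{\vartheta/2-1}f(s)^{\vartheta/4},
\]
so $\|K_1\|\le C\delta^{\vartheta/2}$ by the H\"older and Hardy--Littlewood--Sobolev
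inequalities. On the second set
$\|k(t,s)\|_{\Sch^R}^2\le C\delta^{2\vartheta-2}f(t)f(s)$. The $\Sch^R$ norm of an
integral operator is at most the $L^2(\R^2;\Sch^R)$ norm of its kernel; this is clear
for $R=2$ and $R=\infty$, and follows by interpolation in between. Hence
$\|K_2\|_{\Sch^R}\le C\delta^{\vartheta-1}$. Since $\delta$ is arbitrary,
\eqref{eq:split} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}(ii)]
Bak and Seeger \cite{BS} proved that under these hypotheses $T$ is bounded from
$L^2(\lambda)$ into the Lorentz space $L^{q,2}$. Let
$\frac1p=1-\frac2q=\frac{d-\alpha}{d-\alpha+\beta}$, and let $V\ge0$ with
$\|V\|_p\le1$. Put $\Omega_i=\{2^i\le V<2^{i+1}\}$ and $c_i=2^i|\Omega_i|^{1/p}$, so
that $\sum_ic_i^p\le1$. The restriction of $V$ to the union of the sets $\Omega_i$
with $c_i\le\varepsilon$ has norm at most $C\varepsilon$ in $L^{p,\infty}$. By
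H\"older's inequality in Lorentz spaces it contributes at most $C\varepsilon n$ to
$\sum_{j\le n}\int V|Te_j|^2$.

At most $\varepsilon^{-p}$ sets $\Omega_i$ remain. The operator $TT^*$ is the
convolution with $\widehat\lambda(-\,\cdot)$. Cut this kernel smoothly at distance
$\rho$ from the origin. By the ball condition the near part has norm at most
$C\rho^{d-\alpha}$ on $L^2$. The far part has a kernel bounded by $C\rho^{-\beta}$, so
its compression to $L^2(\Omega_i)$ has Hilbert--Schmidt norm at most
$C\rho^{-\beta}|\Omega_i|$. Choose $\rho$ so that
$\rho^{d-\alpha}=\eta|\Omega_i|^{1/p}$, and apply \eqref{eq:split} to
$B=1_{\Omega_i}T$. As $c_i\le1$, we obtain
\[
\sum_{j\le n}\int V|Te_j|^2\le C\varepsilon n
+C\varepsilon^{-p}\big(\eta n+\eta^{-\beta/(d-\alpha)}\sqrt n\big).
\]
Choosing first $\varepsilon$ and then $\eta$ small, we get (b).
\end{proof}

\begin{example}
The condition $q>2$ in Corollary~\ref{cor:ex}(i) is needed. For $d\ge3$ the endpoint
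operator $e^{it\Delta}:L^2(\R^d)\to L^2(\R;L^{2d/(d-2)})$ is not cocompact relative to
any dislocation set. Indeed, let $\|u\|=1$. If $t_1,\dots,t_n$ are far apart, the
vectors $e^{it_j\Delta}u$ are almost orthonormal, and their images are translates of
$Tu$ which are almost disjoint in time. Hence $\beta_n(T)\ge\|Tu\|$ for all $n$, and
Proposition~\ref{prop:nec} applies.
\end{example}

\begin{example}\label{ex:lines}
The implication (a)$\Rightarrow$(d) fails for general targets. Let $H$ be the space
$\ell^2$ over the points $(m,i,z)$ with $1\le i\le m$ and $z\in\Z$. For
$\xi,\zeta\in\Z$ call $L=\{(m,i,\xi+\zeta i):1\le i\le m\}$ a line of length $m$, and
put $p_L=m^{-1/2}1_L$. Distinct lines have at most one common point. Define
$T:H\to\ell^\infty$ by $Tu=(\ip{u}{p_L})_L$.

\emph{The operator $T$ is finitely strictly singular.} Given $\varepsilon$, fix
$m_0\ge32/\varepsilon^2$. If a unit vector $u$ satisfies
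$|\ip{u}{p_L}|\ge\varepsilon/4$ for $M$ lines longer than $m_0$, then
$(M\varepsilon/4)^2\le M+M^2/m_0$, so $M\le32/\varepsilon^2$. Hence
Lemma~\ref{lem:milman} applies with $\delta=\varepsilon/(2\sqrt{m_0})$ to the set
formed by the coordinate vectors and the vectors $m_0^{-1/2}p_L$ with $L$ longer than
$m_0$.

\emph{The operator $T$ is not cocompact relative to any dislocation set.} Otherwise
take $\delta$ and $S$ from Proposition~\ref{prop:nec} with $\varepsilon=1$, and fix
$m>4/\delta^2$. Call two distinct points linked if some $s\in S$ has modulus at least
$\delta/(2\sqrt m)$ at both. By Lemma~\ref{lem:count}, applied to coordinate vectors,
and since $\|s\|=1$, each point is linked to at most $C$ others. Every line of length
$m$ contains a linked pair, since otherwise
$|\ip{p_L}{s}|\le m^{-1/2}+\delta/2<\delta$ for all $s\in S$. This pair determines the
line. But the $n^2$ lines of length $m$ with $0\le\xi,\zeta<n$ cover at most
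$m(m+1)n$ points. Thus $n^2\le Cm(m+1)n$ for all $n$, which is absurd.
\end{example}

\appendix

\section{Admissible function spaces}

Let $Y$ be admissible. The inequality $2|y|^{1/2}|z|^{1/2}\le t|y|+t^{-1}|z|$ gives
\begin{equation}\label{eq:A1}
\big\|\,|y|^{1/2}|z|^{1/2}\big\|^2\le\|y\|\,\|z\| .
\end{equation}
For $1\le p\le a$ the space $Y$ is $p$-convex with constant one. So the functions $h$
with $|h|^{1/p}\in Y$ form a Banach function space under the norm
$\||h|^{1/p}\|^p$. This space is $(b/p)$-concave, hence order continuous, and all
functionals on it are given by integration against functions; see
\cite[Sections 1.b and 1.d]{LT}.

For $p=2$ let $\VV$ be the unit ball of the dual space. It is invariant under
multiplication by unimodular functions, and
\begin{equation}\label{eq:A2}
\big\|\,|h|^{1/2}\big\|^2=\max_{V\in\VV}\Big|\int Vh\,d\mu\Big| .
\end{equation}
Taking $p=a$, we find for each $F\ge0$ with $\|F\|=1$ a function $W\ge0$ such that
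\begin{equation}\label{eq:A3}
\int WF^a\,d\mu=1,\qquad\int W|y|^a\,d\mu\le\|y\|^a\quad\text{for all }y\in Y .
\end{equation}
For $Y=L^q$ and $a=q$, the set $\VV$ is the unit ball of $L^{q/(q-2)}$ and $W=1$.

\section{Ultrapowers}\label{app:U}

Fix a free ultrafilter $\UU$ on $\N$. The ultrapower $\HH$ consists of the bounded
sequences $x=(x_k)$ in $H$, two of them being identified if $\ulim\|x_k-y_k\|=0$. It is
a Hilbert space with the inner product $\ulim\ip{x_k}{y_k}$, and it contains $H$ as
the constant sequences; see \cite{Heinrich}. For a bounded set $S\subset H$, we denote
by $S_\UU$ the set of elements represented by sequences in $S$. By the Gram--Schmidt
process, a finite orthonormal system in $\HH$ can be represented by orthonormal
systems in $H$. We return from $\HH$ to ordinary sequences by the following property.

\smallskip\noindent
(U) \emph{Given countably many bounded scalar sequences, there is a subsequence of
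indices along which each of them converges to its limit along $\UU$.}
\smallskip

Indeed, the indices at which the first $j$ sequences are within $1/j$ of their limits
form a set in $\UU$, which is infinite. Choose the $j$-th index of the subsequence
from this set.

\end{document}
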